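\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathfrak{e}}
\newcommand{\emax}{\mathfrak{e}_{\mathrm{max}}}
\newcommand{\Npp}{N_{\mathrm{pp}}}
\newcommand{\Thr}{\mathrm{Thr}(\mathfrak{e})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{The Pure Point Spectrum of Lattice Schr\"odinger Operators:
A Counterexample and a Corrected Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $d\geq 3$, Bach, de Siqueira Pedra and Lakaev asserted that a
lattice Schr\"odinger operator $H(\e,V)$ has at most $|\supp V'|$ eigenvalues,
embedded ones included, whenever $V-V'$ is small in a weighted sense. We show
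that this assertion is false: under their hypotheses, a potential supported on
two points can have any prescribed number of eigenvalues or more. We then prove
that the bound holds once it is multiplied by a constant times one plus the
radius of $\supp V'$. The corrected bound needs only a $C^2$ Morse dispersion
and a potential decaying faster than $|x|^{-(d+2)}$, and it implies that the
number of eigenvalues is finite. The proof uses one integration by parts,
Bessel's inequality and Rolle's theorem. No resolvent estimate is needed.
\\[0.9ex]
\textit{Key words.} discrete Schr\"odinger operators; embedded eigenvalues;
virial identity.\\[0.5ex]
\textit{2010 Mathematics Subject Classification.} 47B39; 81Q10.
\end{abstract}

\section{Introduction}

Let $\Gamma\doteq\mathbb Z^d$, and let $\mu^*$ be the normalized Haar measure on
the dual torus $\Gamma^*\doteq(\mathbb R/2\pi\mathbb Z)^d$. We write
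$\hat\psi(p)\doteq\sum_{x\in\Gamma}\mathrm e^{-ip\cdot x}\psi(x)$ for the
Fourier transform of $\psi\in\ell^2(\Gamma)$. A \emph{dispersion} is a function
$\e\in C^2(\Gamma^*;\mathbb R)$, and a \emph{potential} is a bounded function
$V:\Gamma\to\mathbb R$. They define the self-adjoint operator
\[
H(\e,V)\doteq h(\e)+V,\qquad \widehat{h(\e)\psi}\doteq\e\,\hat\psi ,
\]
on $\ell^2(\Gamma)$. The range of $\e$ is called the \emph{band}. Adding a
constant to $\e$ only shifts the spectrum, so, except in examples, we take the
band to be $[0,\emax]$. The critical values of $\e$ are its \emph{thresholds}
and form the set $\Thr$. Consider the condition
\[
(\mathbf M)\qquad \text{both $\e$ and $|\nabla\e|^2$ have only nondegenerate
critical points.}
\]

Our subject is the number $\Npp[\e,V]$ of eigenvalues of $H(\e,V)$, counted with
multiplicity. We measure decay by
\[
\Phi_{m,n}(V)\doteq\Big(\sum_{x\in\Gamma}|V(x)|^{1/m}(1+|x|)^n\Big)^m
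\]
and put $V^{(z)}(x)\doteq V(z+x)$. The main theorem of Bach, de Siqueira Pedra
and Lakaev \cite[Theorem 4.2]{BPL} states that, if $d\geq3$ and $\e\in C^4$
satisfies $(\mathbf M)$, then for some $c=c(\e)>0$,
\begin{equation}\label{claim}
\Npp[\e,V]\leq\inf\big\{|\supp V'|\ :\ z\in\Gamma,\
\Phi_{2,3}(V^{(z)}-V')<c\big\}.
\end{equation}

\emph{This statement is false for every choice of $c>0$, so it has no proof at
full strength.} For an explicit example, let $\varepsilon>0$ be small and put
\[
\varrho(p)\doteq1+\varepsilon\sum_{k=1}^d\cos p_k,\qquad
\e(p)\doteq\varrho(p)\cos p_1,\qquad S\doteq\{(\pm1,0,\dots,0)\}.
\]
This dispersion satisfies $(\mathbf M)$, by Lemma \ref{M}. Define $\psi$ by
$\hat\psi\doteq1/\varrho$. Then $h(\e)\psi=\frac12\mathbf 1_S$, and at both
points of $S$ the value of $\psi$ is
\[
-\frac1{2\lambda}\doteq\int_{\Gamma^*}\frac{\cos p_1}{\varrho(p)}\,
\mathrm d\mu^*(p)=-\frac\varepsilon2+\mathcal O(\varepsilon^2).
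\]
Hence $H(\e,V)\psi=0$ for $V\doteq\lambda\mathbf 1_S$, and $0$ lies inside the
band. Since $\lambda$ is large and positive, the min-max principle gives two
more eigenvalues above the band. Thus $\Npp[\e,V]\geq3$, whereas \eqref{claim}
with $z=0$ and $V'=V$ gives $\Npp[\e,V]\leq2$. In Theorem \ref{counter} we
obtain arbitrarily many eigenvalues from two-point potentials.

The argument in \cite{BPL} breaks down in Corollary 2.4 there, and again in
Corollary 4.1. The virial theorem gives $\langle\psi|\,i[H,A]\psi\rangle=0$ for
each eigenvector $\psi$, where $A$ is the conjugate operator. The min-max
principle needs this identity for linear combinations of eigenvectors as well,
but the cross terms $i(E_j-E_k)\langle\psi_j|A\psi_k\rangle$ need not vanish.
This gap was pointed out by Tadano and Taira \cite[Remark 1.10]{TT}. Using
uniform resolvent estimates, they showed that $|\supp V'|$ does bound the
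multiplicity of each eigenvalue, and also the number of eigenvalues outside the
open band \cite[Corollary 1.9 and Remark 1.5]{TT}. They neither disproved
\eqref{claim} nor bounded $\Npp$. For discrete eigenvalues see also
\cite{BPL2}.

Our example works because the level set $\{\e=0\}$ is the zero set of a proper
factor of $\e$. The link between reducible Fermi surfaces and embedded
eigenvalues is known from the work of Kuchment and Vainberg \cite{KV} and of
Shipman \cite{Sh}. For the lattice Laplacian, by contrast, finitely supported
potentials produce no eigenvalue in the open band \cite{IM}.

We prove the following replacement for \eqref{claim}. For $V'$ of finite
support, let $R(V')\doteq\max\{|x|:x\in\supp V'\}$, with $R(0)\doteq0$. If
$d\geq3$ and $\e\in C^2$ is a Morse function, there are constants $c>0$ and
$C<\infty$, depending only on $\e$, such that
\begin{equation}\label{main}
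\Npp[\e,V]\leq C\inf\big\{|\supp V'|\,(1+R(V'))\ :\ z\in\Gamma,\
\Phi_{1,2}(V^{(z)}-V')<c\big\}.
\end{equation}
Here $V'$ ranges over potentials of finite support; see Theorem \ref{thmain}.
Since $\Phi_{1,2}\leq\Phi_{2,3}$, the hypotheses are weaker than those of
\cite{BPL}. In particular, $\Npp[\e,V]$ is finite whenever $\Phi_{2,3}(V)$ is,
a conclusion that \cite{BPL} drew from \eqref{claim}. To our knowledge, the
counterexample and \eqref{main} are new. The dispersion in Theorem
\ref{counter} changes with the number of eigenvalues. We do not decide whether
the factor $1+R(V')$ can be reduced for a fixed dispersion, nor whether
\eqref{claim} holds for the Laplacian.

The idea of the proof is to \emph{sum} the virial identity over an orthonormal
family of eigenvectors, so that no cross terms appear. Several ingredients come
from earlier work. The vector field $\nabla\e$ is that of \cite{BPL}, and we
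also use a regularization of the field $\nabla\e/|\nabla\e|^2$ of Bellissard and
Schulz-Baldes \cite{BS}. Using a commutator that is positive but not bounded
away from zero is the idea of the weakly conjugate operator method; see
\cite{MRT}. The dimension count in Lemma \ref{mult} is the one used in
\cite{TT}. Estimates for the quotient of a function vanishing on a Fermi surface
go back to Agmon \cite{Ag}. Nomura and Taira \cite{NT} proved one at the
hyperbolic thresholds of the Laplacian.

The remaining sections contain the following.
\begin{itemize}
\item Section \ref{s.counter} gives the counterexamples.
\item Section \ref{s.general} contains the virial identity and a short proof of
the two bounds of Tadano and Taira, under a stronger decay assumption than
theirs.
\item Section \ref{s.thr} counts eigenvalues near to and far from the
thresholds.
\item Section \ref{s.bound} combines these counts to prove \eqref{main}.
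\item The Appendix (Section \ref{s.app}) proves two calculus lemmas.
\end{itemize}

\section{The Spectrum of $H(\e,V)$ -- Counterexamples}\label{s.counter}

Integrals without a stated domain or measure are taken over $\Gamma^*$ with
respect to $\mu^*$. Fix an odd number $L\geq1$, and let $T$ be the Chebyshev
polynomial with $T(\cos\theta)=\cos L\theta$. We abbreviate
\[
t\doteq\cos p_1,\qquad w\doteq\sum_{k=2}^d\cos p_k .
\]

\begin{lemma}[Condition $(\mathbf M)$]\label{M}
Let $P_\varepsilon$ be real polynomials whose degrees and coefficients stay
bounded as $\varepsilon\downarrow0$. Then
$\e\doteq t+\varepsilon T(t)\big(w+P_\varepsilon(t)\big)$ satisfies
$(\mathbf M)$ for all small $\varepsilon>0$.
\end{lemma}

The proof is a computation of Hessians and is given in Appendix \ref{a.M}. The
example in the Introduction is the case $L=1$, $P_\varepsilon(t)=t$.

\begin{theorem}[Many eigenvalues from two sites]\label{counter}
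Let $d\geq3$, let $L\geq1$ be odd, and let $S\doteq\{(\pm L,0,\dots,0)\}$. There
are a trigonometric polynomial $\e$ satisfying $(\mathbf M)$ and a number
$\lambda>0$ such that $H(\e,\lambda\mathbf 1_S)$ has exactly two discrete
eigenvalues, counted with multiplicity, and at least $L$ distinct eigenvalues in
the interior of the band.
\end{theorem}

\noindent\textit{Proof.} Let $E_1,\dots,E_L\in(-1,1)$ be the zeros of $T$, and
let $Q_j(t)\doteq T(t)/(t-E_j)$. For $(\varepsilon,\alpha)$ near the origin of
$\mathbb R\times\mathbb R^L$, put
\[
\rho\doteq\varepsilon w+T\sum_{k=1}^L\alpha_kQ_k^2,\qquad
\Xi_j(\varepsilon,\alpha)\doteq\int\frac{TQ_j}{1+\rho Q_j}.
\]
Since $Q_j$ has degree $L-1$, we have $\Xi_j(0,0)=0$. Moreover,
\[
-\partial_{\alpha_k}\Xi_j(0,0)=\int(TQ_j^2)(TQ_k^2).
\]
This is the Gram matrix of the functions $TQ_j^2$. They are linearly
independent, because $Q_j(E_k)\neq0$ exactly when $j=k$. The implicit function
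theorem therefore gives $\alpha(\varepsilon)=\mathcal O(\varepsilon)$ with
$\Xi_j(\varepsilon,\alpha(\varepsilon))=-\varepsilon$ for all $j$.

Take this $\alpha$, with $\varepsilon>0$ small, and set $\e\doteq t+T\rho$. By
Lemma \ref{M}, $\e$ satisfies $(\mathbf M)$. We have
\[
\e-E_j=(t-E_j)(1+\rho Q_j),\qquad 1+\rho Q_j>0,
\]
so $E_j$ is an interior point of the band. Define $\psi_j$ by
$\hat\psi_j\doteq Q_j/(1+\rho Q_j)$. Then $(\e-E_j)\hat\psi_j=\cos Lp_1$, that
is, $(h(\e)-E_j)\psi_j=\frac12\mathbf 1_S$. As $\hat\psi_j$ is even in $p_1$,
the value of $\psi_j$ at both points of $S$ is
$\int T\hat\psi_j=\Xi_j=-\varepsilon$. With $\lambda\doteq1/(2\varepsilon)$ we
obtain $H(\e,\lambda\mathbf 1_S)\psi_j=E_j\psi_j$ for $j=1,\dots,L$.

Finally, $\lambda\mathbf 1_S$ is nonnegative and has rank two. So there is no
spectrum below the band, and there are at most two eigenvalues above it. On
vectors supported in $S$, the quadratic form of $H(\e,\lambda\mathbf 1_S)$ is
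bounded below by $\lambda-\|\e\|_\infty>\max\e$. By the min-max principle there
are exactly two. \hfill$\square$\smallskip

Thus no function of $|\supp V|$ alone bounds $\Npp[\e,V]$ for all dispersions
satisfying $(\mathbf M)$. The theorem also disproves Corollaries 2.4, 4.1 and
4.3 of \cite{BPL}, the last of which asserts the absence of embedded
eigenvalues.

\section{The Spectrum of $H(\e,V)$ -- General Facts}\label{s.general}

From now on $d\geq3$, the dispersion $\e\in C^2$ is a Morse function with band
$[0,\emax]$, and $v\doteq\nabla\e$. The letter $C$ denotes finite constants that
depend only on $\e$ and may change from one occurrence to the next.

The critical points of $\e$ are finite in number, and its level sets are null
sets. For $p\in\Gamma^*$ let $\bar p$ be a nearest critical point, chosen
measurably. Nondegeneracy and compactness give a constant $C_0$ with
\begin{equation}\label{morse}
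|p-\bar p|\leq C_0|v(p)|,\qquad|\e(p)-\e(\bar p)|\leq C_0|v(p)|^2 .
\end{equation}
Since $d\geq3$, the functions $|v|^{-2}$, $\e^{-1}$ and $(\emax-\e)^{-1}$ are
integrable. Also, for $\delta>0$,
\begin{equation}\label{delta}
\int\frac1{(|v|^2+\delta)^2}\leq
C\int_0^\infty\frac{r^2\,\mathrm dr}{(r^2+\delta)^2}\leq C\delta^{-1/2}.
\end{equation}
The Cauchy--Schwarz inequality gives, for all $\phi\in L^2(\Gamma^*)$,
\begin{equation}\label{hardy}
\|\phi\|_1\leq\big\||v|^{-1}\big\|_2\,\|v\phi\|_2\leq C\|v\phi\|_2 .
\end{equation}
This inequality takes the place of the limiting absorption principle. For
$\gamma\in C^1(\Gamma^*)$ we write
$\|\gamma\|_*\doteq\|\gamma\|_\infty+\|\nabla\gamma\|_2$.

\begin{lemma}[Virial identity]\label{virial}
Let $E\in\mathbb R$ and $\phi\in L^2(\Gamma^*)$, and assume that
$\gamma\doteq(\e-E)\phi$ is of class $C^1$. Then, for every real $C^1$ vector
field $a$,
\begin{equation}\label{vir}
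\int(a\cdot v)|\phi|^2=
\Real\int\overline\phi\,\big(2a\cdot\nabla\gamma+\gamma\dive a\big).
\end{equation}
Consequently,
\begin{equation}\label{apriori}
\|\phi\|_1+\|v\phi\|_2\leq C\|\gamma\|_* .
\end{equation}
\end{lemma}

\noindent\textit{Proof.} Put $s\doteq\e-E$ and
$\theta(s)\doteq s/(s^2+\eta^2)$, with $\eta>0$. The divergence of
$\theta(s)|\gamma|^2a$ has integral zero, that is,
\[
\int s^2\theta'(s)\,(a\cdot v)|\phi|^2+
\Real\int s\theta(s)\,\overline\phi\,
\big(2a\cdot\nabla\gamma+\gamma\dive a\big)=0 .
\]
As $\eta\downarrow0$, we have $s^2\theta'(s)\to-1$ and $s\theta(s)\to1$ almost
everywhere, and both are bounded by $1$ in modulus. Dominated convergence gives
\eqref{vir}. For $a=v$ it yields
\[
\|v\phi\|_2^2\leq2\|v\phi\|_2\|\nabla\gamma\|_2+C\|\phi\|_1\|\gamma\|_\infty ,
\]
and \eqref{apriori} follows from \eqref{hardy}. \hfill$\square$\smallskip

We now fix a decomposition $V=V'+W$, where $V'$ has finite support, and set
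\[
S\doteq\supp V',\qquad n\doteq|S|,\qquad R\doteq R(V'),\qquad
\kappa\doteq\Phi_{1,2}(W).
\]
We always assume $\kappa\leq1$, and ``$\kappa$ small'' means smaller than a
positive constant depending only on $\e$. We abbreviate $H\doteq H(\e,V)$ and
$h\doteq h(\e)$. Let $N(I)$ be the number of eigenvalues of $H$ in
$I\subset\mathbb R$, counted with multiplicity. From
$\|\psi\|_\infty\leq\|\hat\psi\|_1$ and \eqref{hardy} we get, for all
$\psi\in\ell^2(\Gamma)$,
\begin{equation}\label{tail}
\|\widehat{W\psi}\|_{C^1}\leq C\kappa\|v\hat\psi\|_2,\qquad
|\langle\psi|W\psi\rangle|\leq C\kappa\|v\hat\psi\|_2^2 .
\end{equation}
Replacing $(\e,V)$ by $(\emax-\e,-V)$ turns $H$ into $\emax-H$. We call this
substitution \emph{reflection}.

\begin{lemma}[Multiplicities and exterior eigenvalues]\label{mult}
If $\kappa$ is small, then $N(\{E\})\leq n$ for every $E\in\mathbb R$, and
$N\big(\mathbb R\setminus(0,\emax)\big)\leq n$.
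\end{lemma}

\noindent\textit{Proof.} If $N(\{E\})>n$, some eigenvector $\psi\neq0$ with
eigenvalue $E$ vanishes on $S$. Then $(\e-E)\hat\psi=-\widehat{W\psi}$. By
\eqref{apriori} and \eqref{tail},
$0<\|v\hat\psi\|_2\leq C\kappa\|v\hat\psi\|_2$, which is impossible for small
$\kappa$.

If $N((-\infty,0])$ exceeds the number of points where $V'<0$, then some
combination $\psi\neq0$ of eigenvectors with eigenvalues $\leq0$ vanishes at all
these points. For small $\kappa$ this gives the contradiction
\[
0\geq\langle\psi|H\psi\rangle\geq\int\e|\hat\psi|^2-\kappa\|\hat\psi\|_1^2
\geq\Big(1-\kappa\int\e^{-1}\Big)\int\e|\hat\psi|^2>0 .
\]
By reflection, $N([\emax,\infty))$ is at most the number of points where
$V'>0$. \hfill$\square$\smallskip

The next estimates do not involve the size of $V'$, because the eigenvalue
equation expresses $V\psi$ through the bounded operator $h$.

\begin{lemma}[Bessel bounds]\label{bessel}
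Assume $n\geq1$. Let $\psi_1,\dots,\psi_M$ be orthonormal eigenvectors of $H$
with eigenvalues $E_j\in[0,\emax]$, and put
\[
f_j\doteq(h-E_j)\psi_j=-V\psi_j,\qquad g_j\doteq\hat f_j,\qquad
\tau(x)\doteq\Big(\sum_j|f_j(x)|^2\Big)^{1/2}.
\]
Then $g_j\in C^2(\Gamma^*)$ and, for all $p\in\Gamma^*$,
\[
\sum_x|x|\tau(x)\leq Cn(1+R),\quad
\sum_j\|g_j\|_{C^2}^2\leq Cn^2(1+R)^4,\quad
\sum_j|g_j(p)|^2\leq Cn .
\]
\end{lemma}

\noindent\textit{Proof.} For $\xi\in\ell^2(\Gamma)$ we have
$\langle\xi|f_j\rangle=\langle h\xi|\psi_j\rangle-E_j\langle\xi|\psi_j\rangle$.
Bessel's inequality gives
\begin{equation}\label{bes}
\Big(\sum_j|\langle\xi|f_j\rangle|^2\Big)^{1/2}\leq2\emax\|\xi\|_2 .
\end{equation}
Hence $\tau\leq2\emax$ on $S$. Outside $S$ we have $\tau\leq|W|$, since
$\sum_j|\psi_j(x)|^2\leq1$. Therefore
\[
\sum_x(1+|x|)^k\tau(x)\leq Cn(1+R)^k,\qquad k=1,2 .
\]
This proves the first bound. The second follows by Minkowski's inequality from
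$\|g_j\|_{C^2}\leq C\sum_x(1+|x|)^2|f_j(x)|$. For the third, apply \eqref{bes}
to $\xi(x)=\mathbf 1_S(x)\mathrm e^{ip\cdot x}$. Together with Minkowski's
inequality for the sum over $x\notin S$, this gives
$(\sum_j|g_j(p)|^2)^{1/2}\leq2\emax\sqrt n+\kappa$. \hfill$\square$

\section{Threshold Estimates}\label{s.thr}

We first count the eigenvalues that keep a distance from the thresholds.

\begin{lemma}[Eigenvalues away from thresholds]\label{far}
Let $n\geq1$ and $\delta>0$. The number of eigenvalues of $H$ in the band at
distance at least $\delta$ from $\Thr$ is at most
\[
C\big(n(1+R)+n^{1/2}\delta^{-1/4}\big).
\]
\end{lemma}

\noindent\textit{Proof.} It suffices to count those lying between two given
consecutive thresholds. Let $\psi_1,\dots,\psi_M$ be orthonormal eigenvectors
for such eigenvalues, and use the notation of Lemma \ref{bessel}. The sign
$\sigma(p)$ of $\e(\bar p)-E_j$ does not depend on $j$, and by \eqref{morse},
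$\sigma(\e-E_j)\geq\delta-C_0|v|^2$. Thus the functions
\[
a\doteq\frac{(C_0+1)\,v}{|v|^2+\delta},\qquad
b\doteq\frac{\sigma}{|v|^2+\delta}
\]
satisfy $a\cdot v+b(\e-E_j)\geq1$. With $B\doteq\dive a+b$, we also have
$|a|\leq C/|v|$ and $|B|\leq C/(|v|^2+\delta)$. Since
$g_j=(\e-E_j)\hat\psi_j$, the identity \eqref{vir} gives
\begin{equation}\label{one}
1\leq\int\big(a\cdot v+b(\e-E_j)\big)|\hat\psi_j|^2
=\Real\langle\hat\psi_j\,|\,2a\cdot\nabla g_j+Bg_j\rangle .
\end{equation}

We split off the values of $g_j$ at the critical points $q$:
\[
2a\cdot\nabla g_j+Bg_j=\sum_xf_j(x)\,\zeta_x+\sum_qg_j(q)\,B_q .
\]
Here $B_q(p)\doteq B(p)$ if $\bar p=q$ and $B_q(p)\doteq0$ otherwise, and
\[
\zeta_x(p)\doteq-2i\,(a(p)\cdot x)\,\mathrm e^{-ip\cdot x}
+B(p)\big(\mathrm e^{-ip\cdot x}-\mathrm e^{-i\bar p\cdot x}\big).
\]
By \eqref{morse}, $|\zeta_x|\leq C|x|/|v|$, so $\|\zeta_x\|_2\leq C|x|$. By
\eqref{delta}, $\|B_q\|_2\leq C\delta^{-1/4}$. Now sum \eqref{one} over $j$. The
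Cauchy--Schwarz inequality in $j$, followed by Bessel's inequality for the
$\hat\psi_j$, yields
\[
M\leq\sum_x\tau(x)\|\zeta_x\|_2+
\sum_q\Big(\sum_j|g_j(q)|^2\Big)^{1/2}\|B_q\|_2 .
\]
Lemma \ref{bessel} completes the proof. \hfill$\square$\smallskip

Near a threshold we do use linear combinations of eigenvectors. The cross terms
are then small because the eigenvalues are close together. To make this precise
we need the following estimate, proved in Appendix \ref{a.div}.

\begin{lemma}[Division by $\e-E$]\label{div}
Let $E_0\in\Thr$, and let $\chi\in C^\infty(\Gamma^*;[0,1])$ vanish near every
local minimum $q$ of $\e$ with $\e(q)=E_0$. There are $\delta_0>0$ and
$C_\chi<\infty$ with the following property. If $E_0-\delta_0<E<E_0$,
$\phi\in L^2(\Gamma^*)$ and $g\doteq(\e-E)\phi\in C^2(\Gamma^*)$, then
$\phi\in C^1(\Gamma^*)$ and
\[
\|\chi\phi\|_*\leq C_\chi\|g\|_{C^2}.
\]
\end{lemma}

\begin{lemma}[Eigenvalues near thresholds]\label{near}
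There is $c_1>0$, depending only on $\e$, such that the following holds if
$\kappa$ is small and $n\geq1$. For $\delta\doteq c_1n^{-2}(1+R)^{-4}$ and every
$E_0\in\Thr$,
\[
N\big((E_0-\delta,E_0)\big)\leq n,\qquad N\big((E_0,E_0+\delta)\big)\leq n .
\]
\end{lemma}

\noindent\textit{Proof.} By reflection it suffices to treat the first interval,
and by Lemma \ref{mult} we may assume $E_0>0$. Let $U$ be a union of balls
around the local minima at level $E_0$, so small that
\begin{equation}\label{U}
|v|^2\leq C(\e-E_0)\quad\text{on }U .
\end{equation}
If there are no such minima, $U$ is empty. Fix $\chi$ as in Lemma \ref{div} with
$\chi=1$ outside $U$. These choices depend only on $\e$. We require
$c_1\leq\min\{\delta_0,E_0\}$. The constants $C$ below do not depend on $c_1$.

Suppose that $\psi_1,\dots,\psi_{n+1}$ are orthonormal eigenvectors with
eigenvalues $E_j\in(E_0-\delta,E_0)$. Some combination
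$\psi=\sum_j\alpha_j\psi_j\neq0$ vanishes on $S$. Put
\[
u\doteq(E_0-H)\psi,\qquad
m^2\doteq\langle\psi|u\rangle=\sum_j(E_0-E_j)|\alpha_j|^2,\qquad
Z\doteq\|v\hat\psi\|_2>0,
\]
with $m>0$. As $V\psi=W\psi$, we have
$\gamma\doteq(\e-E_0)\hat\psi=-\hat u-\widehat{W\psi}$. Lemmata \ref{div} and
\ref{bessel} show that $\hat u\in C^1$ and
\[
\|\chi\hat u\|_*\leq C\sum_j(E_0-E_j)|\alpha_j|\,\|g_j\|_{C^2}
\leq Cm\Big(\delta\sum_j\|g_j\|_{C^2}^2\Big)^{1/2}\leq Cc_1^{1/2}m .
\]
Together with \eqref{tail}, and with \eqref{apriori} applied to
$\phi=\chi\hat\psi$, this gives
\begin{equation}\label{out}
\|\chi\hat\psi\|_1+\|v\chi\hat\psi\|_2+\|\chi\gamma\|_\infty
\leq C\|\chi\gamma\|_*\leq C\big(c_1^{1/2}m+\kappa Z\big).
\end{equation}

To control $\hat\psi$ on $U$, we rewrite
$m^2=\langle\psi|(E_0-h-W)\psi\rangle$ as
\[
m^2+\int_U(\e-E_0)|\hat\psi|^2
=-\int_{\Gamma^*\setminus U}\overline{\hat\psi}\,\gamma
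-\langle\psi|W\psi\rangle .
\]
The right side is at most
$\|\chi\hat\psi\|_1\|\chi\gamma\|_\infty+C\kappa Z^2$. By \eqref{U}, the
integral on the left is nonnegative and
\[
Z^2\leq\|v\chi\hat\psi\|_2^2+C\int_U(\e-E_0)|\hat\psi|^2 .
\]
Inserting \eqref{out}, we arrive at
\[
m^2+Z^2\leq C\big(c_1m^2+\kappa Z^2\big).
\]
This is impossible if $c_1$ and $\kappa$ are small. \hfill$\square$

\section{Bound on $\Npp[\e,V]$}\label{s.bound}

For the value of $\delta$ in Lemma \ref{near}, the two terms in Lemma \ref{far}
have the same order. This gives the corrected variational principle.

\begin{theorem}[{Bound on $\Npp[\e,V]$, $d\geq3$}]\label{thmain}
Let $d\geq3$ and let $\e\in C^2(\Gamma^*;\mathbb R)$ be a Morse function. There
are $c>0$ and $C<\infty$, depending only on $\e$, with the following property.
If $z\in\Gamma$, $V'$ has finite support and $\Phi_{1,2}(V^{(z)}-V')<c$, then
\[
\Npp[\e,V]\leq C\,|\supp V'|\,\big(1+R(V')\big).
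\]
Moreover, $|\supp V'|$ itself bounds the multiplicity of each eigenvalue and the
total number of eigenvalues outside the open band.
\end{theorem}

\noindent\textit{Proof.} Translations commute with $h$, so we may take $z=0$.
Choose $c\leq1$ so that Lemmata \ref{mult} and \ref{near} apply for $\kappa<c$.
The last assertion is Lemma \ref{mult}, which also settles the case $n=0$.

Let $n\geq1$ and $\delta\doteq c_1n^{-2}(1+R)^{-4}$. At most $n$ eigenvalues lie
outside the open band. By Lemmata \ref{mult} and \ref{near}, at most
$3n\,|\Thr|$ lie at distance less than $\delta$ from $\Thr$. By Lemma \ref{far},
the number of remaining eigenvalues is at most
\[
C\big(n(1+R)+n^{1/2}\delta^{-1/4}\big)=C\big(1+c_1^{-1/4}\big)\,n(1+R).
\]
Adding the three counts proves the theorem. \hfill$\square$

\begin{corollary}[Finiteness and large coupling]
Let $d$, $\e$ and $c$ be as in Theorem \ref{thmain}.
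\begin{enumerate}
\item[(i)] If $\Phi_{1,2}(V)<\infty$, then $\Npp[\e,V]<\infty$. If
$\Phi_{1,2}(V)<c$, then $\Npp[\e,V]=0$.
\item[(ii)] If $|V(x)|\leq(1+|x|)^{-\beta}$ with $\beta>d+2$, then
$\Npp[\e,\lambda V]=\mathcal O\big(|\lambda|^{(d+1)/(\beta-d-2)}\big)$ as
$|\lambda|\to\infty$.
\end{enumerate}
\end{corollary}

\noindent\textit{Proof.} For (i), take $V'=V\mathbf 1_{\{|x|\leq r\}}$ with $r$
large, or $V'=0$, respectively. For (ii), take
$V'=\lambda V\mathbf 1_{\{|x|\leq r\}}$. Then
$\Phi_{1,2}(\lambda V-V')=\mathcal O(|\lambda|r^{d+2-\beta})$, which is less
than $c$ when $r$ is a large multiple of $|\lambda|^{1/(\beta-d-2)}$. The
theorem gives $\Npp[\e,\lambda V]\leq Cr^{d+1}$. \hfill$\square$

\section{Appendix}\label{s.app}

\subsection{Proof of Lemma \ref{M}}\label{a.M}

Write $p=(p_1,p')$ and $G(t,p')\doteq T(t)\big(w(p')+P_\varepsilon(t)\big)$.
Each derivative of $G$ is bounded uniformly in $\varepsilon$. We have
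\[
\partial_1\e=-(1+\varepsilon\partial_tG)\sin p_1,\qquad
\partial_k\e=-\varepsilon T(t)\sin p_k\quad(k\geq2).
\]
Since $|T(\pm1)|=1$, for small $\varepsilon>0$ the critical points of $\e$ are
the points of $\{0,\pi\}^d$. At each of them the Hessian is diagonal with
nonzero entries. So $\e$ is a Morse function.

Next, $|\nabla\e|^2=\Lambda(\cos p_1,p')$, where
\[
\Lambda(t,p')\doteq(1-t^2)(1+\varepsilon\partial_tG)^2
+\varepsilon^2T(t)^2\sum_{k\geq2}\sin^2p_k .
\]
Note that $\partial_t\Lambda=-2t+\mathcal O(\varepsilon)$. Consider a critical
point of $|\nabla\e|^2$.

If $\sin p_1=0$, the Hessian is block diagonal. The first block is
$-t\,\partial_t\Lambda=2+\mathcal O(\varepsilon)$. The second is the Hessian of
the Morse function $\varepsilon^2\sum_{k\geq2}\sin^2p_k$ at one of its critical
points. Both blocks are invertible.

If $\sin p_1\neq0$, then $(t,p')$ are local coordinates, and
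$\partial_t\Lambda=0$ forces $t=\mathcal O(\varepsilon)$. At this point
$\partial_t^2\Lambda=-2+\mathcal O(\varepsilon)$,
$\partial_t\nabla_{p'}\Lambda=\mathcal O(\varepsilon)$, and
\[
0=\nabla_{p'}\Lambda=2\varepsilon T'(0)\nabla w+\mathcal O(\varepsilon^2),
\qquad
\nabla_{p'}^2\Lambda=2\varepsilon T'(0)\nabla^2w+\mathcal O(\varepsilon^2).
\]
As $L$ is odd, $T'(0)=\pm L\neq0$. Hence $\nabla w=\mathcal O(\varepsilon)$, so
$\nabla^2w$ is diagonal with entries $\pm1+\mathcal O(\varepsilon)$. The Schur
complement of $\partial_t^2\Lambda$ in the Hessian of $\Lambda$ equals
$2\varepsilon T'(0)\nabla^2w+\mathcal O(\varepsilon^2)$, which is invertible for
small $\varepsilon>0$. \hfill$\square$

\subsection{Proof of Lemma \ref{div}}\label{a.div}

In this proof the constants may depend on $\chi$, and functions on $\Gamma^*$
are regarded as periodic functions on $\mathbb R^d$. By separating real and
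imaginary parts, we may assume that $\phi$ is real. Take $\delta_0\leq1$ so
small that $(E_0-\delta_0,E_0)$ contains no threshold, and let
$\Sigma\doteq\{\e=E\}$. Near each point of $\Sigma$ there are $C^2$ coordinates
$(s,y)$ with $s=\e-E$. Since $g$ is continuous and $g/s\in L^2$, $g$ vanishes on
$\Sigma$. Thus $\phi(s,y)=\int_0^1(\partial_sg)(rs,y)\,\mathrm dr$, which shows
that $\phi\in C^1(\Gamma^*)$.

\smallskip\noindent\emph{Step 1: $|\phi|\leq C\|g\|_{C^2}$ on $\supp\chi$.}
Let $p\notin\Sigma$ and $k\in\{0,1,2\}$. Suppose that a segment through $p$,
with unit direction $\omega$, contains $k$ distinct points of $\Sigma$, and that
$|\partial_\omega^k(\e-E)|\geq\eta>0$ on it. The function
\[
F\doteq g-\phi(p)(\e-E)
\]
then has $k+1$ zeros on the segment. By Rolle's theorem $\partial_\omega^kF$
vanishes somewhere on it, and so $|\phi(p)|\leq C\|g\|_{C^2}/\eta$.

Fix $p_0\in\supp\chi$. We find such a segment, with $\eta$ independent of $p$
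and $E$, for all $p\notin\Sigma$ near $p_0$ and all $E<E_0$ near $E_0$. Below,
$r>0$ is small and depends only on $p_0$. There are four cases.
\begin{itemize}
\item If $\e(p_0)\neq E_0$, take $k=0$ and the segment $\{p\}$.
\item If $\e(p_0)=E_0$ and $v(p_0)\neq0$, take $k=1$ and
$\omega=v(p_0)/|v(p_0)|$. Then $\e(p_0-r\omega)<E_0<\e(p_0+r\omega)$. These
inequalities persist for $(p,E)$ near $(p_0,E_0)$, so the segment with endpoints
$p\pm r\omega$ meets $\Sigma$.
\item If $p_0$ is a saddle at level $E_0$, take $k=2$. Choose unit vectors
$\omega_+$ and $\omega_-$ with
$\partial_{\omega_+}^2\e(p_0)>0>\partial_{\omega_-}^2\e(p_0)$. Then
$\e(p_0\pm r\omega_-)<E_0<\e(p_0\pm r\omega_+)$, and these inequalities again
persist. If $\e(p)<E$, use the segment with endpoints $p\pm r\omega_+$. If
$\e(p)>E$, use the one with endpoints $p\pm r\omega_-$. In either case it meets
$\Sigma$ on both sides of $p$.
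\item If $p_0$ is a local maximum at level $E_0$, take $k=2$. The Hessian of
$\e$ is negative definite on the closed ball of radius $r$ about $p_0$. For $E$
near $E_0$ we have $\e<E$ on its boundary, while $\e(p_0)>E$. A diameter through
$p$ therefore meets $\Sigma$ twice.
\end{itemize}
Local minima at level $E_0$ do not belong to $\supp\chi$. Compactness of
$\supp\chi$ now gives uniform values of $\delta_0$ and $\eta$. The bound extends
to $\Sigma$ by continuity.

\smallskip\noindent\emph{Step 2: the gradient.} Replace $(\phi,g)$ by
$(\chi\phi,\chi g)$, and let $M\doteq\|\phi\|_\infty+\|g\|_{C^2}$. By Step 1 and
because $|v|^{-1}\in L^2$, it remains to prove
\begin{equation}\label{grad}
|\nabla\phi(p)|\leq CM/|v(p)|
\end{equation}
at every $p$ with $s\doteq\e(p)-E\neq0$ and $v(p)\neq0$. The function
\[
F\doteq g-\phi(p)(\e-E)=(\phi-\phi(p))(\e-E)
\]
satisfies
\[
F(p)=0,\quad\nabla F(p)=s\nabla\phi(p),\quad\|F\|_{C^2}\leq CM,\quad
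|F|\leq2M|\e-E| .
\]
Let $\xi\in\mathbb R^d$ satisfy $\xi\cdot v(p)=-s$. Taylor's formula for $\e$
gives $|\e(p+\xi)-E|\leq C|\xi|^2$, so $|F(p+\xi)|\leq CM|\xi|^2$. Taylor's
formula for $F$ then gives
\[
|s|\,|\xi\cdot\nabla\phi(p)|\leq CM|\xi|^2 .
\]
Choose $\xi=-s(\nu+\nu')/|v(p)|$, where $\nu\doteq v(p)/|v(p)|$, $\nu'\perp\nu$
and $|\nu'|\leq1$. We obtain $|(\nu+\nu')\cdot\nabla\phi(p)|\leq CM/|v(p)|$.
Taking first $\nu'=0$, and then all unit vectors $\nu'\perp\nu$, proves
\eqref{grad}. \hfill$\square$

\end{document}
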